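\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,left=30mm,right=30mm,top=32mm,bottom=32mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\Fb}{\mathscr{F}_{\mathrm{b}}}
\newcommand{\dG}{\mathrm{d}\Gamma_{\mathrm{b}}}
\newcommand{\PhiS}{\Phi_{\mathrm{S}}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title{\sc A Short Proof of the Diagonalization Theorem for Pair Interaction Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

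\begin{document}
\maketitle

\begin{abstract}
We give a short proof, under the original hypotheses, of the theorem of
Matsuzawa, Sasaki and Usami on pair interaction models: the Hamiltonian is
self-adjoint on the free domain, an explicit Bogoliubov transformation
diagonalizes it, and its ground state energy is an explicit trace.
The diagonalization is checked on exponential vectors. Self-adjointness then
follows by exchanging the free and the dressed one-particle Hamiltonians.
A single semigroup integral gives both the implementability of the
transformation and the formula for the energy.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

Quadratic Hamiltonians are among the few exactly solvable models of quantum
field theory. Formally, a linear change of the creation and annihilation
operators, called a Bogoliubov transformation, turns such a Hamiltonian into a
free one \cite{Be}. For infinitely many degrees of freedom one must also show
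that this change is induced by a unitary operator, that the domains match, and
that the vacuum energy is finite.

Grech and Seiringer \cite{GS} gave an explicit transformation in a case with
discrete spectrum. Nam, Napi\'orkowski and Solovej \cite{NNS} diagonalized a
very general class of Hamiltonians defined as closures of quadratic forms, and
Derezi\'nski \cite{De} obtained formulas for their ground state energies.
Gamet \cite{Ga} built on \cite{GS,NNS} to treat singular rank one interactions.
Matsuzawa, Sasaki and Usami \cite{MSU} considered the pair interaction
Hamiltonians
\[
  H=\dG(T)+\frac12\sum_{n=1}^\infty\lambda_n\PhiS(g_n)^2,
\]
and determined their operator domain, diagonal form and ground state energy.
Their result is the starting point of the recent work \cite{IIMS} on holomorphy
in the coupling constant, where its trace class assertions are extended to
complex couplings by resolvent integrals.

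The purpose of this paper is to give a simpler proof of that result, namely of
\cite[Theorems 4.3, 5.3 and 6.1]{MSU}. These are Theorem \ref{main} and
Theorem \ref{gse} below. They say that, under the conditions (B1)--(B6) of
Section \ref{model}, $H$ is self-adjoint on $\dom(\dG(T))$ and
\[
  UHU^*=\dG(S)+\frac12\tr(\overline{S-T}),\qquad
  S=\Big(T^2+\sum_{n=1}^\infty\lambda_n\kb{T^{1/2}g_n}{T^{1/2}g_n}\Big)^{1/2},
\]
where $U$ implements an explicit Bogoliubov transformation.

In \cite{MSU}, self-adjointness is established first, by a finite rank
reduction and repeated use of the Kato--Rellich theorem. The Heisenberg
equation for the transformed fields is then integrated, and the diagonal form
is deduced from irreducibility. None of these steps occurs here. We compare the
quadratic forms of $H$ and $U^*\dG(S)U$ on exponential vectors, where the
comparison reduces to Parseval's identity. We then observe that \emph{the
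hypotheses are symmetric in $T$ and $S$}: there is a second pair interaction
model whose free one-particle Hamiltonian is $S$, whose dressed one is $T$, and
whose transformation is $U^*$. Every inclusion of domains thus comes with its
converse, and self-adjointness follows with no further estimate.

We have not found this use of the symmetry in the literature. The other
ingredients have precedents. The transformation is that of \cite{GS,MSU}.
Diagonalization at the level of quadratic forms is the approach of \cite{NNS},
and testing on exponential vectors is Berezin's method of symbols \cite{Be}.
Our integral for $S-T$ is the classical semigroup solution of the Sylvester
equation \cite{He,BR}; see \cite{GV} for the use of this equation in the
perturbation of square roots. Apart from textbook facts, we quote only the
Heinz inequality and Shale's theorem, both of which are already used to define
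$U$. No result of \cite{MSU,NNS,De} is assumed.

Section \ref{model} fixes the notation and the hypotheses.
In Section \ref{construct}, we construct $U$ and the dual model
(Proposition \ref{Bogo} and Lemma \ref{dual}).
In Section \ref{diag}, we prove self-adjointness and diagonalization together
(Theorem \ref{main}), and in Section \ref{energy} we evaluate the energy
(Theorem \ref{gse}). Appendix \ref{app} supplies proofs of two standard facts
about second quantization.

\section{Preliminaries and Definition of the Model}\label{model}

Let $\sH$ be a separable complex Hilbert space, with inner product linear in
the second variable, and let $\Fb(\sH)=\bigoplus_{n\ge0}\otimes_{\mathrm s}^n\sH$
be its boson Fock space. We write $A(f)$ and $A^*(f)$ for the annihilation and
creation operators, $\dG(\cdot)$ for second quantization, and
$\PhiS(f)=2^{-1/2}\,\overline{A(f)+A^*(f)}$ for the Segal field operator, which
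is self-adjoint. The finite particle vectors form a core for $A(f)$, $A^*(f)$
and $\PhiS(f)$.

Throughout the paper we assume the hypotheses of \cite{MSU}:
\begin{enumerate}
\item[(B1)] The operator $T$ in $\sH$ is self-adjoint, non-negative and injective.
\item[(B2)] For every $n\ge1$, $\lambda_n$ is real and
  $g_n\in\dom(T^{1/2})\cap\dom(T^{-1/2})$.
\item[(B3)] $\sum_n|\lambda_n|\,\|T^{-1/2}g_n\|^2<\infty$.
\item[(B4)] $\sum_n|\lambda_n|\,\|T^{1/2}g_n\|^2<\infty$.
\item[(B5)] The operator $K:=\sum_n\lambda_n\kb{T^{-1/2}g_n}{T^{-1/2}g_n}$
  satisfies $1+K\ge\varepsilon$ for some $\varepsilon>0$.
\item[(B6)] Some conjugation $J$ on $\sH$ commutes with $T$ and fixes every $g_n$.
\end{enumerate}
A vector is called \emph{real} if $J$ fixes it, and an operator is called real
if it commutes with $J$. Inner products of real vectors are real numbers. We set
\[
  w_n:=T^{1/2}g_n,\qquad W:=\sum_n\lambda_n\kb{w_n}{w_n}.
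\]
By the spectral theorem, (B3) and (B4) amount to
\begin{equation}\label{sum}
  \sum_n|\lambda_n|\,\|T^{-p}w_n\|^2<\infty,\qquad 0\le p\le1.
\end{equation}
By \eqref{sum} and Lemma \ref{bounds}, the operator
\[
  H:=\dG(T)+\frac12\sum_n\lambda_n\PhiS(g_n)^2,\qquad \dom(H):=\dom(\dG(T)),
\]
is well-defined and $\dG(T)$-bounded. For the same reason, the form
\[
  \fh(\Psi,\Xi):=\ip{\dG(T)^{1/2}\Psi}{\dG(T)^{1/2}\Xi}
  +\frac12\sum_n\lambda_n\ip{\PhiS(g_n)\Psi}{\PhiS(g_n)\Xi}
\]
is defined on $\dom(\dG(T)^{1/2})$ and is continuous in the graph norm of
$\dG(T)^{1/2}$. It equals $\ip{\Psi}{H\Xi}$ when $\Xi\in\dom(H)$.

We recall the two classical results that we use.

\medskip\noindent
\textbf{The Heinz inequality} (\cite{He}, \cite[Corollary 10.12 and
Proposition 10.14]{Sc}). Let $R_1,R_2$ be injective non-negative self-adjoint
operators such that $\dom(R_2)\subset\dom(R_1)$ and $\|R_1u\|\le\|R_2u\|$ for
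$u\in\dom(R_2)$. Then, for $0\le p\le1$, the same two relations hold with
$(R_1,R_2)$ replaced by $(R_1^p,R_2^p)$ or by $(R_2^{-p},R_1^{-p})$.

\medskip\noindent
\textbf{Shale's theorem} (\cite{Sh,Ru}). Let $X,Y$ be bounded real operators
such that
\begin{equation}\label{symp}
  X^*X-Y^*Y=XX^*-YY^*=1,\qquad X^*Y=Y^*X,\qquad XY^*=YX^*.
\end{equation}
If $Y$ is Hilbert--Schmidt, there is a unitary operator $U$ on $\Fb(\sH)$ with
\begin{equation}\label{BT}
  U\,\overline{A(Xf)+A^*(JYf)}\,U^*=A(f),\qquad f\in\sH.
\end{equation}

Adding \eqref{BT} to its adjoint on finite particle vectors and taking closures,
we see that any such $U$ satisfies
\begin{equation}\label{BTfield}
  U^*\PhiS(f)U=\PhiS(Xf+JYf),\qquad f\in\sH.
\end{equation}

\section{The Bogoliubov Transformation and the Dual Model}\label{construct}

Since $W$ is bounded, real and self-adjoint, $T^2+W$ is real and self-adjoint on
$\dom(T^2)$, with form domain $\dom(T)$. Its quadratic form is
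$\ip{Tu}{(1+K)Tu}$, which lies between $\varepsilon\|Tu\|^2$ and
$(1+\|K\|)\|Tu\|^2$. Hence
\[
  S:=(T^2+W)^{1/2}
\]
is real, self-adjoint, non-negative and injective, and
\begin{equation}\label{ST}
  \|Su\|^2=\|Tu\|^2+\ip{u}{Wu},\qquad u\in\dom(S)=\dom(T).
\end{equation}
By the Heinz inequality, there is a constant $c\ge1$ such that, for $|p|\le1$,
\begin{equation}\label{equiv}
  \dom(S^p)=\dom(T^p),\qquad c^{-1}\|T^pu\|\le\|S^pu\|\le c\|T^pu\|.
\end{equation}
In particular, \eqref{sum} remains true with $S$ in place of $T$, and
\[
  \sD:=\dom(T)\cap\dom(T^{-1/2})=\dom(S)\cap\dom(S^{-1/2}).
\]
It also follows that $P:=\overline{T^{1/2}S^{-1/2}}$ and
$Q:=\overline{T^{-1/2}S^{1/2}}$ are bounded real operators, with bounded
inverses $\overline{S^{1/2}T^{-1/2}}$ and $\overline{S^{-1/2}T^{1/2}}$,
respectively. We define
\begin{equation}\label{XY}
  X:=\frac12(Q+P),\qquad Y:=\frac12(Q-P).
\end{equation}

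The next lemma contains all the trace estimates of the paper.

\begin{lem}\label{integral}
For $\alpha,\beta\in\{0,1/2\}$, the expression
\begin{equation}\label{Dab}
  D_{\alpha,\beta}:=\sum_n\lambda_n\int_0^\infty
  \kb{e^{-tT}T^{-\alpha}w_n}{e^{-tS}S^{-\beta}w_n}\,dt
\end{equation}
converges absolutely in the trace norm, and
\begin{equation}\label{weak}
  \ip{x}{D_{\alpha,\beta}\,y}=\ip{T^{-\alpha}x}{(S-T)S^{-\beta}y},
  \qquad x,y\in\sD.
\end{equation}
Moreover, $D_{0,0}=\overline{S-T}$.
\end{lem}

\begin{proof}
We have $\int_0^\infty\|e^{-tT}f\|^2dt=\frac12\|T^{-1/2}f\|^2$ for
$f\in\dom(T^{-1/2})$, and likewise for $S$. By the Cauchy--Schwarz inequality,
the sum of the integrals of the trace norms in \eqref{Dab} is therefore at most
\[
  \frac12\sum_n|\lambda_n|\,\|T^{-\alpha-1/2}w_n\|\,\|S^{-\beta-1/2}w_n\|,
\]
which is finite by \eqref{sum} and \eqref{equiv}.

For $u,v\in\dom(T)$, put $u_t:=e^{-tT}u$, $v_t:=e^{-tS}v$ and
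$\varphi(t):=\ip{u_t}{Sv_t}-\ip{Tu_t}{v_t}$. The function $\varphi$ is
continuous on $[0,\infty)$, and it vanishes at infinity because $S$ and $T$ are
injective. For $t>0$, both $u_t$ and $v_t$ lie in $\dom(T^2)=\dom(S^2)$, and
\[
  -\varphi'(t)=\ip{u_t}{S^2v_t}-\ip{T^2u_t}{v_t}=\ip{u_t}{Wv_t}.
\]
Thus
\[
  \ip{u}{(S-T)v}=\int_0^\infty\ip{e^{-tT}u}{We^{-tS}v}\,dt .
\]
This shows that $S-T\subset D_{0,0}$. Taking $u=T^{-\alpha}x$ and
$v=S^{-\beta}y$ gives \eqref{weak}.
\end{proof}

\begin{prop}\label{Bogo}
The operators $X,Y$ satisfy \eqref{symp}, and $Y$ is of trace class. Hence there
is a unitary operator $U$ satisfying \eqref{BT}. Every such $U$ obeys
\begin{equation}\label{impl}
  U^*\PhiS(u)U=\PhiS(Qu),\qquad U^*\PhiS(iu)U=\PhiS(iPu)
  \qquad\text{for real }u\in\sH.
\end{equation}
\end{prop}

\begin{proof}
For $x,y\in\sD$ we have $\ip{Px}{Qy}=\ip{S^{-1/2}x}{S^{1/2}y}=\ip{x}{y}$. So
$P^*=Q^{-1}$, and \eqref{symp} follows by expanding \eqref{XY}. For
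$\alpha=\beta=1/2$, the right-hand side of \eqref{weak} is $\ip{x}{(Q-P)y}$,
whence $2Y=D_{1/2,1/2}$. Shale's theorem now applies, and \eqref{impl} is
\eqref{BTfield} for $f=u$ and $f=iu$.
\end{proof}

From now on, \eqref{impl} is the only property of the unitary $U$ that we use.
We finish this section with the symmetry announced in the introduction.

\begin{lem}\label{dual}
The data
\[
  T':=S,\qquad \lambda_n':=-\lambda_n,\qquad g_n':=S^{-1/2}w_n
\]
satisfy (B1)--(B6), and the associated operators are $S'=T$, $P'=P^{-1}$ and
$Q'=Q^{-1}$. If $U$ satisfies \eqref{impl}, then $U^*$ satisfies \eqref{impl}
for these data.
\end{lem}

\begin{proof}
Conditions (B1) and (B6) are clear, and (B2)--(B4) follow from \eqref{sum} and
\eqref{equiv}. For $u\in\dom(S)$, \eqref{ST} and \eqref{equiv} give
\[
  \ip{Su}{(1+K')Su}=\|Su\|^2-\ip{u}{Wu}=\|Tu\|^2\ge c^{-2}\|Su\|^2 .
\]
Since $S$ has dense range, (B5) holds. We have $w_n'=w_n$, so $W'=-W$ and
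$S'=T$. This gives $P'$ and $Q'$. For the last assertion, replace $u$ by
$Q^{-1}u$ and by $P^{-1}u$ in the two equalities of \eqref{impl}.
\end{proof}

We call the model defined by these data the \emph{dual model}.

\section{Self-adjointness and Diagonalization}\label{diag}

Using the trace class operator $L:=D_{1/2,0}$, we define
\begin{equation}\label{E}
  E:=\frac14\sum_n\lambda_n\|g_n\|^2-\frac14\|L\|_{\HS}^2 .
\end{equation}
Here is the first of the two main theorems.

\begin{thm}\label{main}
Assume (B1)--(B6), and let $U$ be a unitary operator satisfying \eqref{BT} with
$X,Y$ as in \eqref{XY}. Then
\begin{equation}\label{UHU}
  UHU^*=\dG(S)+E
\end{equation}
as an operator equality. In particular, $H$ is self-adjoint on $\dom(\dG(T))$
and bounded from below, with ground state energy $E$. Every core of $\dG(T)$ is
a core of $H$.
\end{thm}

We prepare for the proof by recalling the exponential vectors
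$\Omega_x:=(x^{\otimes n}/\sqrt{n!})_{n\ge0}$, $x\in\sH$. They lie in the domain
of every polynomial in creation and annihilation operators, and
\[
  \ip{\Omega_x}{\Omega_y}=e^{\ip{x}{y}},\qquad
  A(f)\Omega_x=\ip{f}{x}\Omega_x,\qquad
  e^{-t\dG(T)}\Omega_x=\Omega_{e^{-tT}x}.
\]
If $y\in\dom(T)$, then $\Omega_y\in\dom(\dG(T))$ and
$\dG(T)\Omega_y=A^*(Ty)\Omega_y$.

Let $\sE$ be the complex linear span of $\{\Omega_x\mid x\in\sD\text{ real}\}$.
Differentiating $\Omega_{sx}$ at $s=0$, we find that the closure of $\sE$
contains $x^{\otimes n}$ for all real $x\in\sD$ and all $n$. By polarization,
$\sE$ is dense. A dense subspace of $\dom(\dG(T))$ which is invariant under
$e^{-t\dG(T)}$ is a core \cite[Theorem X.49]{RS}. Thus $\sE$ is a core of
$\dG(T)$, and hence of $\dG(T)^{1/2}$.

For real $q,p\in\sH$, we put
\[
  C(q,p):=\frac{1}{\sqrt2}\big(\PhiS(q)+i\PhiS(ip)\big)
\]
on the intersection of the two domains. Testing against finite particle vectors
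shows that $C(u,u)\subset A(u)$. Therefore \eqref{impl} implies
\begin{equation}\label{AU}
  U\Omega_x\in\dom(A(u)),\qquad A(u)U\Omega_x=UC(Qu,Pu)\Omega_x
  \qquad\text{for real }u.
\end{equation}

\begin{lem}\label{symbol}
For real $q,p,x,y\in\sH$,
\[
  \ip{C(q,p)\Omega_x}{C(q,p)\Omega_y}
  =\frac14\Big(\ip{q}{x+y}^2-\ip{p}{x-y}^2+\|q-p\|^2\Big)e^{\ip{x}{y}} .
\]
\end{lem}

\begin{proof}
On exponential vectors, $C(q,p)=A(a)+A^*(b)$ with $a=(q+p)/2$ and $b=(q-p)/2$.
By normal ordering, the left-hand side equals
\[
  \Big(\big(\ip{a}{x}+\ip{b}{y}\big)\big(\ip{a}{y}+\ip{b}{x}\big)
  +\|b\|^2\Big)e^{\ip{x}{y}} .
\]
The two factors of the product are $\frac12(\ip{q}{x+y}\pm\ip{p}{x-y})$.
\end{proof}

\begin{prop}\label{form}
If a unitary operator $U$ satisfies \eqref{impl}, then it maps
$\dom(\dG(T)^{1/2})$ into $\dom(\dG(S)^{1/2})$, and
\begin{equation}\label{formid}
  \ip{\dG(S)^{1/2}U\Psi}{\dG(S)^{1/2}U\Xi}=\fh(\Psi,\Xi)-E\ip{\Psi}{\Xi}
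\end{equation}
for all $\Psi,\Xi\in\dom(\dG(T)^{1/2})$.
\end{prop}

\begin{proof}
Let $x,y\in\sD$ be real. Lemma \ref{symbol} with $(q,p)=(g_n,0)$ gives
\begin{equation}\label{hxy}
  \fh(\Omega_x,\Omega_y)=\Big(\ip{x}{Ty}
  +\frac14\sum_n\lambda_n\big(\ip{g_n}{x+y}^2+\|g_n\|^2\big)\Big)e^{\ip{x}{y}} .
\end{equation}

Choose an orthonormal basis $\{e_j\}$ of $\sH$ as in Lemma \ref{dGsum}. We may
take it real, since the spectral subspaces of $S$ are invariant under $J$. For
$u=S^{1/2}e_j$ we have
\[
  Qu=T^{-1/2}Se_j,\qquad Pu=T^{1/2}e_j,\qquad Qu-Pu=Le_j,
\]
the last equality being \eqref{weak}. By \eqref{AU}, Lemma \ref{symbol} and
Parseval's identity,
\begin{align}
  &\sum_j\ip{A(S^{1/2}e_j)U\Omega_x}{A(S^{1/2}e_j)U\Omega_y}\notag\\
  &\quad=\frac14\Big(\|ST^{-1/2}(x+y)\|^2-\|T^{1/2}(x-y)\|^2
     +\|L\|_{\HS}^2\Big)e^{\ip{x}{y}}\notag\\
  &\quad=\Big(\ip{x}{Ty}+\frac14\sum_n\lambda_n\ip{g_n}{x+y}^2
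     +\frac14\|L\|_{\HS}^2\Big)e^{\ip{x}{y}},\label{Sxy}
\end{align}
where we applied \eqref{ST} to $T^{-1/2}(x+y)$ in the last step. By Lemma
\ref{dGsum}, the case $x=y$ shows that $U\Omega_x\in\dom(\dG(S)^{1/2})$, and
then \eqref{Sxy} equals $\ip{\dG(S)^{1/2}U\Omega_x}{\dG(S)^{1/2}U\Omega_y}$.
Comparing with \eqref{hxy} and \eqref{E}, we obtain \eqref{formid} on $\sE$.

Now let $\Psi\in\dom(\dG(T)^{1/2})$, and take $\Psi_k\in\sE$ converging to
$\Psi$ in the graph norm. By \eqref{formid} on $\sE$ and the continuity of
$\fh$, the sequence $\dG(S)^{1/2}U\Psi_k$ is Cauchy. As $\dG(S)^{1/2}$ is
closed, $U\Psi$ lies in its domain and \eqref{formid} passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove \eqref{UHU} from \eqref{impl}. By Lemma \ref{dual}, Proposition
\ref{form} applies both to $U$ in the given model and to $U^*$ in the dual
model. Hence
\[
  U\dom(\dG(T)^{1/2})=\dom(\dG(S)^{1/2}).
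\]
Let $\Xi\in\dom(H)$. Every $\Theta\in\dom(\dG(S)^{1/2})$ is now of the form
$U\Psi$ with $\Psi\in\dom(\dG(T)^{1/2})$, so \eqref{formid} reads
\[
  \ip{\dG(S)^{1/2}\Theta}{\dG(S)^{1/2}U\Xi}=\ip{\Theta}{U(H-E)\Xi}.
\]
Since $\dG(S)^{1/2}$ is self-adjoint, this means that $U\Xi\in\dom(\dG(S))$ and
$\dG(S)U\Xi=U(H-E)\Xi$. We have shown that
\[
  U\dom(\dG(T))\subset\dom(\dG(S)),\qquad UHU^*\subset\dG(S)+E.
\]
The same argument in the dual model gives $U^*\dom(\dG(S))\subset\dom(\dG(T))$.
Thus both inclusions are equalities, which proves \eqref{UHU}.

The operator $\dG(S)$ is non-negative and annihilates the vacuum $\Omega_0$, so
$E$ is the ground state energy of $H$. Finally, $H$ is $\dG(T)$-bounded and has
the same domain as $\dG(T)$, so a core of $\dG(T)$ is a core of $H$.
\end{proof}

\section{The Ground State Energy}\label{energy}

It remains to evaluate the constant \eqref{E}.

\begin{thm}\label{gse}
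Assume (B1)--(B6). Then $\overline{S-T}$ is of trace class, and the ground state
energy of $H$ is
\[
  E=\frac12\tr(\overline{S-T}).
\]
\end{thm}

\begin{proof}
The first assertion is part of Lemma \ref{integral}. Put $z_n:=T^{-1/2}g_n$, so
that $Tz_n=w_n$. For $t>0$ we have $e^{-tT}g_n\in\sD$, and \eqref{weak} gives
$L^*e^{-tT}g_n=(S-T)e^{-tT}z_n$. Since \eqref{Dab} converges in the trace norm,
we can compute $\tr(L^*D_{1/2,0})$ and $\tr(D_{0,0})$ under the sum and the
integral:
\begin{align*}
  \|L\|_{\HS}^2
  &=\sum_n\lambda_n\int_0^\infty\ip{e^{-tS}w_n}{(S-T)e^{-tT}z_n}\,dt,\\
  \tr(\overline{S-T})
  &=\sum_n\lambda_n\int_0^\infty\ip{e^{-tS}w_n}{Te^{-tT}z_n}\,dt .
\end{align*}
If we add twice the second line to the first, the integrand becomes
\[
  \ip{e^{-tS}w_n}{(S+T)e^{-tT}z_n}=-\frac{d}{dt}\ip{e^{-tS}w_n}{e^{-tT}z_n},
\]
whose integral is $\ip{w_n}{z_n}=\|g_n\|^2$. Therefore
\[
  \|L\|_{\HS}^2+2\tr(\overline{S-T})=\sum_n\lambda_n\|g_n\|^2,
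\]
and the theorem follows from \eqref{E}.
\end{proof}

\appendix

\section{Two Facts on Second Quantization}\label{app}

Both lemmas are well known; compare \cite{Ar,BD} and \cite[Appendix A]{MSU}.
Here $T$ and $S$ are arbitrary injective non-negative self-adjoint operators in
$\sH$, and $T_i$, $S_i$ denote their actions on the $i$th tensor factor. Recall
that $A(f)$ acts on $\otimes_{\mathrm s}^n\sH$ as
$\sqrt n\,(\langle f|\otimes1)$.

\begin{lem}\label{bounds}
Let $g\in\dom(T^{-1/2})$ and $m:=\|g\|^2+\|T^{-1/2}g\|^2$. Then
\[
  \|\PhiS(g)\Psi\|^2\le2m\|(\dG(T)+1)^{1/2}\Psi\|^2,\qquad
  \|\PhiS(g)^2\Psi\|\le5m\|(\dG(T)+1)\Psi\| .
\]
In each inequality, the left-hand side is defined whenever the right-hand side is.
\end{lem}

\begin{proof}
Write $a:=A(g)$, $H_0:=\dG(T)$ and $\gamma:=\|g\|^2\le m$. Since $\PhiS(g)$ and
$\PhiS(g)^2$ are closed, it suffices to consider finite particle vectors
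$\Psi\in\dom(H_0)$. If $\Psi$ has exactly $n$ particles, then writing
$g=T^{1/2}(T^{-1/2}g)$ and using the symmetry of $\Psi$, we get
\begin{align*}
  \|a\Psi\|^2&\le mn\|T_1^{1/2}\Psi\|^2=m\ip{\Psi}{H_0\Psi},\\
  \|a^2\Psi\|^2&\le m^2n(n-1)\|T_1^{1/2}T_2^{1/2}\Psi\|^2
   =m^2\sum_{i\ne j}\ip{T_i\Psi}{T_j\Psi}\le m^2\|H_0\Psi\|^2 .
\end{align*}
The resulting bounds extend to finite particle vectors by orthogonality. The
relation $[a,a^*]=\gamma$ gives
$\|\PhiS(g)\Psi\|^2\le2\|a\Psi\|^2+\gamma\|\Psi\|^2$, and hence the first
inequality. It also gives
\begin{align*}
  \|a^*a\Psi\|^2&=\|a^2\Psi\|^2+\gamma\|a\Psi\|^2,\\
  \|a^{*2}\Psi\|^2&=\|a^2\Psi\|^2+4\gamma\|a\Psi\|^2+2\gamma^2\|\Psi\|^2 .
\end{align*}
So $\|a^2\Psi\|$, $\|a^*a\Psi\|$ and $\|a^{*2}\Psi\|$ are all at most
$m\|(H_0+2)\Psi\|$. The second inequality follows from
$\PhiS(g)^2=\frac12(a^2+a^{*2}+\gamma)+a^*a$.
\end{proof}

\begin{lem}\label{dGsum}
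For $k\in\ZZ$, let $\Pi_k$ be the spectral projection of $S$ for
$[2^k,2^{k+1})$. Let $\{e_j\}$ be an orthonormal basis of $\sH$ obtained by
joining orthonormal bases of the subspaces $\Pi_k\sH$. Then
\[
  \sum_j\|A(S^{1/2}e_j)\Psi\|^2=\|\dG(S)^{1/2}\Psi\|^2,\qquad\Psi\in\Fb(\sH),
\]
where a norm is read as $+\infty$ if $\Psi$ is outside the domain of the operator.
\end{lem}

\begin{proof}
All terms are non-negative and split over the particle number, so we may assume
that $\Psi$ has exactly $n\ge1$ particles. Since $S^{1/2}\Pi_k$ is bounded,
Parseval's identity gives
\[
  \sum_{e_j\in\Pi_k\sH}\|A(S^{1/2}e_j)\Psi\|^2
  =n\|(S^{1/2}\Pi_k\otimes1)\Psi\|^2 .
\]
The sum over $k$ is $n\|S_1^{1/2}\Psi\|^2\in[0,\infty]$. By the symmetry of
$\Psi$, this equals $\sum_{i=1}^n\|S_i^{1/2}\Psi\|^2=\|\dG(S)^{1/2}\Psi\|^2$.
\end{proof}

\end{document}
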